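# The second cohomology and the Hodge numbers of Siegel modular threefolds of every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki and Yamauchi computed the $L$-function of $H^2$ for one Siegel modular threefold of level 8. We compute it, over a cyclotomic field, for every subgroup of finite index in $\mathrm{Sp}_4(\mathbb Z)$. For every principal level $N\ge3$ we obtain elementary formulas for the Picard number, for all Hodge numbers of the Igusa compactification, and for the dimension of the space of cusp forms of weight 3. The main tool is a resolution of the congruence invariants of the Weil representation on the tree of $\mathrm{SL}_2$. It is valid at all primes, including 2.

## 1. Introduction

Throughout, $N\ge3$ and $\Gamma(N)\subset\Gamma\subset \mathrm{Sp}_4(\mathbb Z)$. By the congruence subgroup property, every subgroup of finite index occurs as such a $\Gamma$. Put $Y_\Gamma=\Gamma\backslash\mathbb H_2$ and $Y_N=Y_{\Gamma(N)}$, and let $W_N$ be the Igusa compactification of $Y_N$. We use the standard models over $k=\mathbb Q(\zeta_N)$. We write $\mathbf e(x)=e^{2\pi ix}$, and $\mu,\varphi$ for the Möbius and Euler functions.

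### 1.1. Previous results

Okazaki and Yamauchi [OY] treat one group $\Gamma_Z\supset\Gamma(8)$. They show that $H^2$ of a model over $\mathbb Q$ has $L$-function
$$\zeta(s-1)^8L(s-1,\chi_{-1})^7L(s-1,\chi_2)^2L(s-1,\chi_{-2})^2L(s,g),$$
where $g$ is the CM newform of weight 3 and level 16. They also compare the boundary values of a Klingen Eisenstein series of weight 3 with those of a form of weight $(3,1)$.

For general level, Weissauer [We1, We2] described $H^2$ by theta lifts; see also Oda–Schwermer [OS]. He and Hoffman [HH] proved that Humbert surfaces span $H^{1,1}$, and this was generalized in [BLMM]. These theorems say which kinds of classes occur. As He and Hoffman point out, the multiplicities in the zeta functions could be computed in only a few cases.

The explicit results that I know are the following.

- The Hodge numbers of $W_N$ are known for $N=3$ (Hoffman–Weintraub [HW]) and $N=4$ (Lee–Weintraub [LW]).
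- Bruinier's theorems [Br], together with [BLMM], give Picard numbers for lattices that split off two hyperbolic planes, at least one of them unimodular. This excludes $\Gamma(N)$.
- Yamazaki's formula [Ya] gives $\dim S_\kappa(\Gamma(N))$ for weights $\kappa\ge4$.
- J.-S. Li [Li] counted binary theta series to obtain dimensions in weight one.

### 1.2. New results

We need two sets of data.

**Forms of weight 5/2.** Let $V=\mathbb Q^5$ with $Q(x)=x_1x_2+x_3x_4+x_5^2$, so that $\mathrm{Sp}_4=\mathrm{Spin}(V)$. The lattice $L=\mathbb Z^5$ has dual $L'=\mathbb Z^4\oplus\frac12\mathbb Z$. Let $\varrho_M$ be the Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ attached to $A_M=L'/ML$ with the form $Q/M \bmod 1$.

Write $\mathbb C[\mathbb P^1(\mathbb F_p)]=1\oplus \mathrm{St}_p$, and put $\mathrm{St}_d=\bigotimes_{p|d}\mathrm{St}_p$ for squarefree $d$. Let $S(M,d)$ be the space of cusp forms of weight $5/2$ and type $\varrho_M\otimes \mathrm{St}_d$. The group $\mathrm{Sp}_4(\mathbb Z)$ acts on it through its action on $A_M$.

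**CM characters.** Let $E\subset k$ be an imaginary quadratic field. Its discriminant is $-D$ with $D\mid N$. Let $\mathcal O,h_E,\chi_E$ be its ring of integers, class number and quadratic character. Put
$$\mathfrak m=\frac N{\sqrt{-D}}\mathcal O,\qquad U=\{z\in\widehat{\mathcal O}^\times: z\equiv1 \bmod \mathfrak m\}.$$
Let $E^1\subset E^\times$ and $\mathbb A^1_E\subset\mathbb A_{E,f}^\times$ be the kernels of the norm $\mathrm{Nm}=\mathrm{Nm}_{E/\mathbb Q}$.

Let $\Xi_N$ be the finite set of pairs $(E,\xi)$, where $\xi$ is a character of $\mathbb A_E^1/(\mathbb A^1_E\cap U)$ with $\xi(u)=u^2$ on $E^1$. We write $\eta\mid\xi$ if $\eta$ is a character of $\mathbb A_{E,f}^\times/U$ that extends $\xi$ and satisfies $\eta(z)=z^2$ on $E^\times$. There are $\varphi(N)/2$ such $\eta$. Each $L(s,\eta)$ is the $L$-function of a CM newform of weight 3. In (4.1) we attach to $\xi$ an explicit representation $\mathcal M_\xi$ of $\mathrm{Sp}_4(\mathbb Z/N)$.

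**Theorem 1.** *For every $\Gamma$ the following hold.*

(a) *The Picard number $\rho(\Gamma)=\dim H^{1,1}(Y_\Gamma)$ is*
$$\rho(\Gamma)=1+\sum_{d\mid N}\mu(d)\dim S(N/d,d)^\Gamma .$$

(b) *$H^{2,0}(Y_\Gamma)=M_{(3,1)}(\Gamma)\cong\bigoplus_{\Xi_N}\mathcal M_\xi^\Gamma$.*

(c) *The semisimplification of $H^2_{\rm et}(Y_{\Gamma,\bar k},\mathbb Q_\ell)$ has $L$-function*
$$\zeta_k(s-1)^{\rho(\Gamma)}\prod_{\Xi_N}\prod_{\eta\mid\xi}L(s,\eta)^{2\dim\mathcal M_\xi^\Gamma}.$$

The formula of [OY], after base change to $\mathbb Q(\zeta_8)$, is an instance of (c) with $\rho=19$ and one $\xi$. We do not treat models over smaller fields. For $\Gamma=\Gamma(N)$, however, (c) is also the $L$-function over $\mathbb Q$ of the full level $N$ moduli scheme.

Let $\beta$ be the function of period 1 with $\beta(x)=\frac12-x$ for $0<x\le1$. Put
$$c_N=\tfrac12N^4\prod_{p|N}(1-p^{-4}),\qquad \gamma_N=N^7\prod_{p|N}(1-p^{-2})(1-p^{-4}).$$

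**Theorem 2.** *The Picard number of $Y_N$ is $\rho_N=1+\sum_{d|N}\mu(d)\dim S(N/d,d)$, where*
$$\dim S(M,d)=\frac{d\,(M^5+\gcd(2,M)^4)}8-\delta_{2|M}\Big(\frac{-4}d\Big)-3\,\delta_{3|M}\Big(\frac{-3}d\Big)+\sum_{x\in A_M/\pm1}\beta\Big(\frac{dQ(x)}M\Big).\tag{1.1}$$
*Here $\delta_{a|M}$ is $1$ if $a\mid M$ and $0$ otherwise. The Hodge numbers of $W_N$ are $h^{1,0}=0$ and*
$$\begin{aligned}
h^{1,1}&=\rho_N+c_N,\\
h^{2,0}&=\sum_{E\subset k}\frac{h_E}{|\mathcal O^\times|}\sum_{\substack{d|N\\ (d,D)=1}}\mu(d)\chi_E(d)\sum_{u\in\mathcal O^\times}u^2\,\mathrm{Nm}\big((u-1)\mathcal O+d^{-1}\mathfrak m\big)^2,\\
h^{3,0}&=\dim S_3(\Gamma(N))=1+h^{2,0}+\gamma_N\frac{N^3-30N+60}{5760},\\
h^{2,1}&=h^{1,1}+h^{2,0}+\gamma_N\frac{N^3+30N-300}{5760}.
\end{aligned}$$

| $N$ | $\rho_N$ | $h^{1,1}$ | $h^{2,0}$ | $h^{3,0}$ | $h^{2,1}$ |
|---|---|---|---|---|---|
| 3 | 21 | 61 | 0 | 0 | 0 |
| 4 | 106 | 226 | 6 | 15 | 0 |
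| 5 | 325 | 637 | 0 | 456 | 312 |
| 6 | 898 | 1498 | 25 | 2906 | 4403 |
| 7 | 1825 | 3025 | 25 | 27046 | 38470 |
| 8 | 3646 | 5566 | 106 | 85099 | 121384 |

The first two rows recover the known cases. For a prime $p\ge5$, with $H$ the Hurwitz class number,
$$\rho_p=\frac{p^5-p^4-2p+11-\left(\frac{-1}p\right)}8+\frac{p^2H(4p)}4.\tag{1.2}$$

We also extend the comparison of boundary values in [OY] to every $\Gamma$. Let $B_i$ be the boundary surfaces of $W_N$, and give $\mathcal B=\bigoplus_iH^{2,0}(B_i)$ its $L^2$ inner product. Each summand is the space of elliptic cusp forms of weight 3 and principal level $N$. Let $M_3^{\rm Kl}(\Gamma)$ be the space of forms of weight 3 all of whose Siegel $\Phi$-images are cuspidal. Write $\mathrm{Res}$ for the residue of 3-forms and $\mathrm{res}$ for the restriction of 2-forms.

**Theorem 3.** *There is an orthogonal decomposition*
$$\mathcal B^\Gamma=\mathrm{Res}\,M_3^{\rm Kl}(\Gamma)\ \oplus\ \mathrm{res}\,M_{(3,1)}(\Gamma).$$

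The main new result is Theorem 1(a), which rests on Theorem 2.3 below. It supplies the missing term in the $L$-function and in the Hodge diamond. Part (b) is a vector-valued count of the same kind as [Li], and I claim no novelty for that method. Theorem 3 is a standard duality argument. We include it because it corrects a statement in [OY] and, with Theorem 2, answers the closing question of that paper (§7).

### 1.3. Background on $H^2$

The main quoted theorems are labelled (A)–(G). The first is used throughout.

**(A)** ([We1, We2, HH]) We have $H^1(Y_N,\mathbb C)=0$. The Hodge structure $H^2(Y_N)$ is pure of weight 2. It equals $L^2$-cohomology, and so is computed by the $(\mathfrak g,K)$-cohomology of the discrete spectrum. Moreover,
$$H^{2,0}(Y_N)=H^0(W_N,\Omega^2)=M_{(3,1)}(\Gamma(N)),$$
and $H^{1,1}(Y_N)=\mathrm{Pic}(Y_N)\otimes\mathbb C$ is spanned by irreducible Humbert surfaces.

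Since $H^2(Y_\Gamma)=H^2(Y_N)^\Gamma$, it suffices to work equivariantly on $Y_N$. Let $K(N)\subset \mathrm{Sp}_4(\widehat{\mathbb Z})$ and $\widetilde K(N)\subset \mathrm{GSp}_4(\widehat{\mathbb Z})$ be the principal congruence subgroups. The similitude character $\nu$ identifies $\widetilde K(N)/K(N)$ with $U_N=\ker(\widehat{\mathbb Z}^\times\to(\mathbb Z/N)^\times)$.

## 2. Congruence invariants of the local Weil representation

Identify $V$ with the traceless endomorphisms of the symplectic space $(\mathbb Q^4,\langle\,,\rangle)$ that are self-adjoint. Then $v^2=Q(v)$, the lattice $L$ consists of the integral ones, and $\mathrm{Sp}_4$ acts by conjugation. Taking traceless parts identifies the integral self-adjoint endomorphisms modulo scalars with $L'$.

In this section $V,L,L'$ denote the completions at a prime $p$. Let $K_n\subset \mathrm{Sp}_4(\mathbb Z_p)$ be the principal congruence subgroup of level $p^n$, for $n\ge0$. We begin with a local form of Humbert's lemma.

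**Lemma 2.1.** *The group $K_n$ acts trivially on $L'/p^nL$. If $v,v'\in L'\setminus pL'$ satisfy $Q(v)=Q(v')$ and $v\equiv v'\bmod p^nL$, then $v'\in K_nv$.*

*Proof.* For $v\in L'$, choose $t\in\{0,1\}$ so that $X=v+t/2$ is integral. For $g\in K_n$ we have $gXg^{-1}-X\in p^nL$. This proves the first claim.

For the second, put $X'=v'+t/2$. Both $X$ and $X'$ are nonscalar modulo $p$ and satisfy the same equation $X^2=tX+c$. Choose $x\in\mathbb Z_p^4$ with $x,Xx$ independent modulo $p$. Then choose $y$ with $\langle x,y\rangle=0$ and $\langle Xx,y\rangle=1$.

Self-adjointness gives $\langle Xw,w\rangle=0$ for all $w$. So the only pairings among $x,Xx,y,Xy$ that can be nonzero are
$$\langle x,Xy\rangle=\langle Xx,y\rangle=1,\qquad\langle Xx,Xy\rangle=t.$$
These four vectors therefore form a basis, in which the matrices of the form and of $X$ depend only on $t$ and $c$.

Do the same for $X'$. Since $X'\equiv X \bmod p^n$, we can take $x'\equiv x$ and $y'\equiv y \bmod p^n$. The change of basis lies in $K_n$ and carries $X$ to $X'$. ∎

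Let $\omega=C_c^\infty(V)$ be the Weil representation of $\mathrm{Mp}_2(\mathbb Q_p)$ for a character $\psi$ of conductor $\mathbb Z_p$. It is unitary and commutes with $\mathrm{Sp}_4(\mathbb Q_p)$. The upper unipotent element $n(b)$ acts by multiplication by $\psi(bQ)$. Up to scalars, $\mathrm{diag}(a,a^{-1})$ acts by $\phi\mapsto\phi(a\,\cdot)$, and the Weyl element acts by the Fourier transform.

A lattice $\Lambda\subset\mathbb Q_p^2$ has *degree* $m$ if its volume is $p^{-m}$. We consider only lattices of degree $\ge0$. For $i+j\ge0$ put
$$\Lambda_{i,j}=p^i\mathbb Z_p\oplus p^j\mathbb Z_p,\qquad F_{i,j}=\{\phi\in\omega \text{ supported on }p^{-i}L'\text{ and invariant under }p^jL\}.$$

For both families, the Weyl element sends $(i,j)$ to $(j,i)$, and $\mathrm{diag}(p,p^{-1})$ sends $(i,j)$ to $(i+1,j-1)$. The space $F_{i,j}$ is stable under $n(p^{i-j}\mathbb Z_p)$. By the Fourier transform, it is also stable under the lower unipotent elements with entry in $p^{j-i}\mathbb Z_p$. These elements generate the stabilizer of $\Lambda_{i,j}$ in $\mathrm{SL}_2(\mathbb Q_p)$. Hence
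$$F(g\Lambda_{i,j})=\omega(g)F_{i,j}$$
is a well-defined finite-dimensional subspace of $\omega$.

By elementary divisors, any two lattices can be moved simultaneously into the family $\Lambda_{i,j}$. In particular, $\Lambda\subset\Lambda'$ implies $F(\Lambda')\subset F(\Lambda)$. Let $F^{\rm new}(\Lambda)$ be the orthogonal complement in $F(\Lambda)$ of all $F(\Lambda')$ with $\Lambda'\supsetneq\Lambda$.

**Proposition 2.2.** *For all $\Lambda$ and all $n\ge0$,*
$$F(\Lambda)=\bigoplus_{\Lambda'\supset\Lambda}F^{\rm new}(\Lambda'),\qquad \omega^{K_n}=\bigoplus_{\deg\Lambda\le n}F^{\rm new}(\Lambda).$$

The spanning statement is in the spirit of the lattice models of Howe and Waldspurger. New vectors in finite Weil representations also appear in [Br].

*Proof.* **Spanning.** The first sum spans $F(\Lambda)$ by induction on the degree. Put $\omega'=\sum_{\deg\Lambda\le n}F(\Lambda)$. This is an $\mathrm{Mp}_2$-submodule, and it lies in $\omega^{K_n}$ by Lemma 2.1.

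Every $\phi\in\omega^{K_n}$ is a multiple of some $1_{p^jL'}\in\omega'$ plus finitely many $K_n$-invariant functions supported on shells $p^i(L'\setminus pL')$. Using the torus and cutting into cosets, we may assume that $\phi$ is supported on a set $C=(v+p^nL)\setminus pL'$ with $v\in L'$.

The set $C$ is empty, or the whole coset, or (if $n=0$) equal to $L\setminus pL'$. Thus $1_C\in\omega'$. By Lemma 2.1, $\phi|_C$ is a function of $Q$. This function is locally constant because $Q$ is open on $V\setminus0$. So $\phi$ is a finite linear combination of functions $\psi(bQ)1_C$, which lie in $\omega'$.

**Orthogonality.** Let $\Lambda\ne\Lambda'$ and $\deg\Lambda\ge\max(1,\deg\Lambda')$. Then $\Lambda'\not\subset\Lambda$. We may therefore assume that $\Lambda=\Lambda_{i,j}$ and $\Lambda'=\Lambda_{i',j'}$ with $i'<i$.

Any $\phi'\in F(\Lambda')$ is supported on $p^{1-i}L'$. This lattice contains $p^jL$, since $i+j\ge1$. So the average of $\phi'$ over translations by $p^jL$ lies in $F_{i-1,j}$. Averaging does not change inner products with elements of $F_{i,j}$. Hence $F(\Lambda')\perp F^{\rm new}(\Lambda)$.

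**Degree zero.** It remains to show that the spaces $F(\Lambda)$ with $\deg\Lambda=0$ are independent. Each such lattice is uniquely of the form $n(b)\Lambda_{i,-i}$ with $b\in\mathbb Q_p/p^{2i}\mathbb Z_p$.

Suppose there is a nontrivial relation. Using the torus, assume that the largest $i$ occurring is $0$. The terms with $i<0$ vanish on $L'\setminus pL'$. On that set we obtain
$$\sum_b\psi(bQ(v))\phi_b(v)=0,$$
where the $\phi_b$ are functions on $L'/L$ and the $b$ are distinct modulo $\mathbb Z_p$. Evaluate at $v=(1,x,0,0,y)$, where $y$ represents a given class of $L'/L$ and $x$ runs over $\mathbb Z_p$. The characters $x\mapsto\psi(bx)$ are independent, so every $\phi_b$ vanishes. This is a contradiction. ∎

Put $F_m=F_{0,m}$. Let $\mathrm{ind}_m$ denote compact induction to $\mathrm{Mp}_2(\mathbb Q_p)$ from the stabilizer of $\Lambda_{0,m}$. This stabilizer acts on $\mathrm{St}_p$ through $\Lambda_{0,m}/p\Lambda_{0,m}$.

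**Theorem 2.3.** *As representations of $\mathrm{Mp}_2(\mathbb Q_p)\times \mathrm{Sp}_4(\mathbb Z_p)$, we have $\omega^{K_0}\cong\mathrm{ind}_0F_0$ and, for $n\ge1$,*
$$\omega^{K_n}\oplus\mathrm{ind}_{n-1}\big(F_{n-1}\otimes(1\oplus \mathrm{St}_p)\big)\ \cong\ \mathrm{ind}_nF_n\oplus\mathrm{ind}_{n-1}F_{n-1}.$$

*Proof.* The case $n=0$ is Proposition 2.2. Let $n\ge1$. Every homothety class contains exactly one lattice of degree $n$ or $n-1$. So these lattices, joined by inclusions, form the Bruhat–Tits tree. Following the model of Schneider–Stuhler [SS], consider the chain complex
$$0\to\bigoplus_{\text{edges }\Lambda\subset\Lambda_1}F(\Lambda_1)\to\bigoplus_{\text{vertices }\Lambda}F(\Lambda)\to\omega^{K_n}\to0 .$$

By Proposition 2.2, this complex is a direct sum over the lattices $\Lambda'$ of degree $\le n$. The summand for $\Lambda'$ is $F^{\rm new}(\Lambda')$ tensored with the augmented chain complex of the subgraph of vertices contained in $\Lambda'$. That subgraph is the ball of radius $n-\deg\Lambda'$ about $[\Lambda']$.

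A ball is a finite tree, so its augmented chain complex is exact. The stabilizer of $\Lambda'$ acts on it through a finite group, so it splits equivariantly. Transporting these splittings by $\mathrm{Mp}_2(\mathbb Q_p)$ shows that the whole sequence is exact and splits equivariantly. The edges at $\Lambda_1$ are indexed by $\mathbb P(\Lambda_1/p\Lambda_1)$, so the terms are those in the statement. ∎

## 3. The Picard number

Now let $\omega=C_c^\infty(V\otimes\mathbb A_f)$, using the additive character of $\mathbb A/\mathbb Q$ with archimedean component $\mathbf e$. Let $\mathcal S$ be the $\mathrm{Mp}_2(\mathbb A_f)$-module of holomorphic cusp forms of weight $5/2$ and all levels. Put
$$\mathcal H_N=\mathrm{Hom}_{\mathrm{Mp}_2(\mathbb A_f)}(\omega^{K(N)},\mathcal S).$$
For $v\in V$ with $Q(v)>0$, let $H_v\subset Y_N$ be the corresponding irreducible Humbert surface. Let $\lambda\ne0$ be the class of the Hodge bundle. We use three known theorems.

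**(B)** (Kudla–Millson [KM]) For $\phi\in\omega^{K(N)}$, the series
$$-\phi(0)\lambda+\sum_{v\in\Gamma(N)\backslash V,\ Q(v)>0}\phi(v)[H_v]\,q^{Q(v)}$$
is a modular form of weight $5/2$ with values in $H^{1,1}(Y_N)$. It depends $\mathrm{Mp}_2(\mathbb A_f)$-equivariantly on $\phi$.

**(C)** ([Wa, PS]; see [Ga], and [We2] for the real place) The module $\mathcal S$ is a multiplicity-free sum $\bigoplus\sigma_f$ over cuspidal representations $\sigma$. The theta lift of $\sigma$ to $\mathrm{SO}(V)=\mathrm{PGSp}_4$ is a nonzero irreducible representation $\Pi(\sigma)\cong\bigotimes_v\theta(\sigma_v)$ in the discrete spectrum, and it determines $\sigma$. Its archimedean component has nonzero cohomology of type $(1,1)$. For almost all $p$ its Satake parameters are $p^{\pm1/2},\alpha_p^{\pm1}$. Here $\alpha_p$ comes from a newform of weight 4, so $|\alpha_p|=1$.

**(D)** (Chen–Zou [CZ, §6]) For the pair $(\mathrm{Mp}_2,\mathrm O_5)$, the big theta lift $\Theta(\sigma_p)$ is irreducible or zero unless $\sigma_p$ is a constituent of a principal series of exponent $\pm3/2$.

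Unitary genuine representations of $\mathrm{Mp}_2$ have exponents of absolute value at most $1/2$. Thus $\Theta(\sigma_p)=\theta(\sigma_p)$ in (C), and
$$\dim\mathcal H_N=\sum_\sigma\dim\Pi(\sigma)_f^{K(N)}.\tag{3.1}$$

**Lemma 3.1.** *Let $v\in L'$ be primitive with $Q(v)>0$. Then $\Gamma(N)v$ is the set of primitive $v'\in L'$ with $Q(v')=Q(v)$ and $v'\equiv v\bmod NL$. The surface $H_v$ is defined over $k$.*

*Proof.* By Lemma 2.1, such a $v'$ equals $\kappa v$ with $\kappa\in K(N)$. The same proof over $\mathbb Q$ gives $v'=gv$ with $g\in \mathrm{Sp}_4(\mathbb Q)$.

The stabilizer $J=\mathrm{Spin}(v^\perp)$ is simply connected and has $J(\mathbb R)=\mathrm{SL}_2(\mathbb R)^2$. By strong approximation, $g^{-1}\kappa=j\kappa'$ with $j\in J(\mathbb Q)$ and $\kappa'\in K(N)$. Then $gj\in\Gamma(N)$ sends $v$ to $v'$. The other inclusion is clear.

Let $X$ be an integral lift of $v$. By what we have proved, $H_v$ is the locus of abelian surfaces having a Rosati-symmetric endomorphism that has the characteristic polynomial of $X$, acts as $X$ on the $N$-torsion, and is nonscalar on the $p$-torsion for every $p$. This condition is invariant under $\mathrm{Aut}(\mathbb C/k)$. ∎

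**Proposition 3.2.** *There is an $\mathrm{Sp}_4(\mathbb Z/N)$-equivariant isomorphism $(H^{1,1}(Y_N)/\mathbb C\lambda)^*\cong\mathcal H_N$.*

*Proof.* Apply a functional that kills $\lambda$ to the series in (B). The constant term vanishes for all $\phi$. By equivariance it vanishes at every cusp, so we obtain an element of $\mathcal H_N$.

Let $v\in L'$ be primitive. Take for $\phi$ the characteristic function of the vectors in $v+N\widehat L$ that are primitive at the primes dividing $4Q(v)$. By Lemma 3.1, the coefficient of $q^{Q(v)}$ is $[H_v]$. By (A), our map is therefore injective.

It remains to prove $\dim H^{1,1}(Y_N)\ge1+\dim\mathcal H_N$. The Shimura variety of level $\widetilde K(N)$ consists of $\varphi(N)$ copies of $Y_N$. Consider the representations $\chi\circ\nu$ and $\Pi(\sigma)\otimes(\chi\circ\nu)$, where $\chi$ runs over the Dirichlet characters. They occur discretely and have cohomology of type $(1,1)$. They are pairwise nonisomorphic by (C), since the Satake parameter of largest absolute value determines $\chi(p)$.

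Each character of $U_N$ has $\varphi(N)$ extensions to $\widehat{\mathbb Z}^\times$. Hence, for $\Pi=1$ or $\Pi=\Pi(\sigma)$,
$$\sum_\chi\dim(\Pi_f\otimes\chi\circ\nu)^{\widetilde K(N)}=\varphi(N)\dim\Pi_f^{K(N)}.$$
Now (A) and (3.1) give the required inequality. ∎

*Proof of Theorem 1(a).* The module $\omega^{K(N)}$ is the restricted tensor product of the local invariants. Insert Theorem 2.3 at each prime, and apply the additive functor $\mathrm{Hom}(-,\mathcal S)$. Frobenius reciprocity gives the following identity of virtual representations of $\mathrm{Sp}_4(\mathbb Z/N)$:
$$\mathcal H_N=\sum_{Md=N}\mu(d)\,\mathrm{Hom}_{G_M}\big(\mathbb C[A_M]\otimes \mathrm{St}_d,\ \mathcal S\big).$$
Here $G_M\subset \mathrm{Mp}_2(\mathbb A_f)$ is the stabilizer of $\widehat{\mathbb Z}\oplus M\widehat{\mathbb Z}$. The cancellation is legitimate because $\mathcal S$ is admissible, so all terms are finite-dimensional.

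The substitution $\tau\mapsto\tau/M$ turns $G_M$ into $\mathrm{Mp}_2(\widehat{\mathbb Z})$ and $Q$ into $Q/M$. For the form $Q/M$, the lattice $ML$ is even and has dual $L'$. So the usual dictionary with vector-valued forms identifies the term for $(M,d)$ with $S(M,d)$. Take $\Gamma$-invariants and use Proposition 3.2. ∎

*Proof of (1.1).* The signature of $A_M$ is $1 \bmod 8$. So forms of weight $5/2$ take values in $R=\mathbb C[A_M]^{\rm even}\otimes \mathrm{St}_d$, which has dimension $d(M^5+\gcd(2,M)^4)$.

Let $\mathsf S,\mathsf T$ be the standard generators of $\mathrm{Mp}_2(\mathbb Z)$, and let $\mathbf e(x_j)$ be the eigenvalues of $\mathsf T$ on $R$. In weight $5/2$, the dimension formula for vector-valued forms [Sk] reads
$$\dim S(M,d)=\frac{\dim R}8+\frac14\mathrm{Re}\big(\mathbf e(\tfrac58)\,\mathrm{tr}_R\mathsf S\big)-\frac2{3\sqrt3}\mathrm{Re}\,\mathrm{tr}_R(\mathsf{ST})+\sum_j\beta(x_j).$$

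Put $g(n)=|A_M|^{-1/2}\sum_{x\in A_M}\mathbf e(nQ(x)/M)$. On $\mathbb C[A_M]^{\rm even}$, the defining formulas of $\varrho_M$ give
$$\mathrm{tr}\,\mathsf S=\mathbf e(-\tfrac18)\,\mathrm{Re}\,g(2),\qquad \mathrm{tr}(\mathsf{ST})=\tfrac12\mathbf e(-\tfrac18)\big(g(-1)+g(3)\big).$$
For $n>0$, reciprocity for Gauss sums gives
$$g(n)=\gcd(n,M)^2\,\mathbf e(\tfrac18)\,n^{-1/2}\sum_{y\bmod n}\mathbf e(-My^2/n).$$
Hence $\mathrm{Re}\,g(2)=4\delta_{2|M}$ and $\mathrm{Re}\,\mathrm{tr}(\mathsf{ST})=\frac{9\sqrt3}2\delta_{3|M}$.

Counting fixed points on $\mathbb P^1(\mathbb F_p)$ shows that $\mathsf S$ and $\mathsf{ST}$ have traces $(\frac{-4}d)$ and $(\frac{-3}d)$ on $\mathrm{St}_d$. The eigenvalues of $\mathsf T$ on $\mathrm{St}_d$ are the $d$-th roots of unity, each occurring once. Finally, $\sum_{j\bmod d}\beta(x+j/d)=\beta(dx)$. Substituting these values proves (1.1). ∎

*Proof of (1.2).* Put $\epsilon=(\frac{-1}p)$. We have $A_p=\mathbb F_p^5\oplus\mathbb Z/2$, and $Q/p$ takes the value $p/4$ on the generator of $\mathbb Z/2$. The equation $Q=a$ has $p^4+p^2(\frac ap)$ solutions in $\mathbb F_p^5$. The Fourier series of $\beta$ and Dirichlet's class number formula give
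$$\sum_{a \bmod p}\Big(\frac ap\Big)\Big(\beta\big(\tfrac ap\big)+\beta\big(\tfrac ap+\tfrac p4\big)\Big)=\tfrac12H(4p).$$
So (1.1) yields
$$\dim S(p,1)=\frac{p^5-p^4-1+\epsilon}8+\frac{p^2H(4p)}4,\qquad\dim S(1,p)=\frac{p-2+\epsilon}4 .$$
Now use $\rho_p=1+\dim S(p,1)-\dim S(1,p)$. ∎

Since $S(1,p)\ne0$, the direct analogue $\rho_p=1+\dim S(p,1)$ of Bruinier's formula fails for every prime $p\ge5$.

## 4. Holomorphic two-forms

For an imaginary quadratic field $E\subset\mathbb C$ and $a\in\mathbb Q_{>0}$, consider the quadratic space $(E,a\,\mathrm{Nm})$. The positive definite binary spaces are classified by $E$ and the class of $a$ modulo $\mathrm{Nm}\,E^\times$. For $\phi\in C_c^\infty(\mathbb A_{E,f}^2)$ put
$$\theta_\phi(\tau)=\sum_{x\in E^2}\phi(x)\,(x\otimes x)\,\mathbf e(\mathrm{tr}\,G(x)\tau),\qquad G(x)=\big(a\,\mathrm{Re}\,x_i\bar x_j\big)_{i,j}.$$
This is a modular form of weight $(3,1)$, with values in $\mathrm{Sym}^2\mathbb C^2$. The map $\phi\mapsto\theta_\phi$ is equivariant for the Weil representation of $\mathrm{Sp}_4(\mathbb A_f)$.

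**(E)** (Weissauer [We1]) As $E,a,\phi$ vary, these series span the forms of weight $(3,1)$ on congruence subgroups.

Let $h\in\mathbb A^1_E$ act by $h\phi=\phi(h^{-1}\cdot)$. Then $\theta_{u\phi}=u^2\theta_\phi$ for $u\in E^1$, and $\mathbb A_E^1/E^1$ is compact. So $\theta_\phi$ is a finite linear combination of the forms
$$\theta_{\phi,\xi}=\int_{\mathbb A^1_E/E^1}\xi(h)^{-1}\theta_{h\phi}\,dh=\sum_{x\in E^1\backslash(E^2\setminus0)}I\phi(x)\,(x\otimes x)\,\mathbf e(\mathrm{tr}\,G(x)\tau).$$
Here $\xi$ runs over the smooth characters with $\xi(u)=u^2$ on $E^1$; these are unitary. The operator $I$ is $\bigotimes I_p$, where
$$I_p\phi(x)=\int_{E_p^1}\xi_p(h)^{-1}\phi(h^{-1}x)\,dh.$$
We give the maximal compact subgroup $C_p\subset E_p^1$ volume one. The function $I_p\phi$ is locally constant on the set $\Omega_p$ of pairs that generate the unit ideal of $E_p$. Put $R_p(a,\xi)=C_c^\infty(E_p^2)/\ker I_p$.

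**Lemma 4.1.** *The kernel of $I_p$ is $\mathrm{Sp}_4(\mathbb Q_p)$-stable, and $R_p(a,\xi)^{K_n}$ is as follows.*

(i) *If $p$ splits, it is the space of functions $f$ on the primitive vectors of $(\mathbb Z/p^n)^4$ with $f(tw)=\xi_p(t)^{-1}f(w)$ for $t\in C_p=\mathbb Z_p^\times$. For $n=0$ this set is a point.*

(ii) *If $p$ does not split, let $\mathfrak a=\{x\in E_p:a\,\mathrm{Nm}\,x\in p^{-n}\mathbb Z_p\}$. Its dual lattice is $\mathfrak a^\#=p^n\mathfrak a/\sqrt{-D}$, except that $\mathfrak a^\#=p^{n-1}\mathfrak a$ if $p$ is inert and $v_p(a)\not\equiv n\bmod2$. If $v_p(D)\le n$ and $\mathfrak a^\#\subset\mathfrak a$, the space is the $\xi_p$-eigenspace of the finite Weil representation $\mathbb C[(\mathfrak a/\mathfrak a^\#)^2]$. Otherwise it is zero.*

*Proof.* (i) Write $E_p^2=\mathbb Q_p^2\times\mathbb Q_p^2$, with $t\in E^1_p=\mathbb Q_p^\times$ acting by $(tx,t^{-1}y)$. Let $\tilde\phi$ be the Fourier transform of $\phi$ in $y$. In this model $\mathrm{Sp}_4$ acts linearly on $\mathbb Q_p^4$.

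For $x\ne0$, the function $I_p\phi(x,\cdot)$ is integrable. By Fubini's theorem, its Fourier transform is $f(x,\cdot)$, where
$$f(w)=\int_{\mathbb Q_p^\times}\xi_p(t)|t|^2\tilde\phi(tw)\,d^\times t .$$
The function $f$ is locally constant on $\mathbb Q_p^4\setminus0$. So $I_p\phi=0$ if and only if $f=0$. Every locally constant function that is homogeneous for $\xi_p^{-1}|\cdot|^{-2}$ arises as such an $f$. The $K_n$-orbits of primitive vectors are their classes modulo $p^n$. This proves (i).

(ii) The group $E_p^1$ is compact, so $I_p$ is the projection onto the $\xi_p$-eigenspace. The formula for the dual lattice follows from $\mathfrak a^\#=(a\sqrt{-D}\,\bar{\mathfrak a})^{-1}$.

Invariance under the upper Siegel unipotent subgroup of $K_n$ means that $\phi$ is supported on $\mathfrak a\oplus\mathfrak a$. By the Fourier transform, invariance under the lower one means that $\phi$ is periodic under $\mathfrak a^\#\oplus\mathfrak a^\#$. Both can hold for $\phi\ne0$ only if $\mathfrak a^\#\subset\mathfrak a$.

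For $n=0$ these two subgroups generate $K_0$. For $n\ge1$ we must add the Levi elements $A\equiv1\bmod p^n$, which act by $\phi\mapsto\chi_{E,p}(\det A)\phi(\cdot\,A)$. Since $p^n\mathfrak a\subset\mathfrak a^\#$, they act on our space by the scalar $\chi_{E,p}(\det A)$. All these scalars are $1$ exactly when $v_p(D)\le n$. ∎

Define
$$\mathcal M_\xi=\bigoplus_{a\in\mathbb Q_{>0}/\mathrm{Nm}E^\times}\ \bigotimes_pR_p(a,\xi)^{K_{v_p(N)}}.\tag{4.1}$$
By Lemma 4.1, only finitely many $a$ contribute, and $\mathcal M_\xi=0$ unless $(E,\xi)\in\Xi_N$.

*Proof of Theorem 1(b).* By (E), the forms $\theta_{\phi,\xi}$ define an equivariant surjection from $\bigoplus_{E,a,\xi}\bigotimes'_pR_p(a,\xi)$ onto the forms of weight $(3,1)$. It suffices to prove that it is injective.

Suppose that a finite sum of forms $\theta_{\phi_\xi,\xi}$ vanishes. A nonsingular matrix $G(x)$ determines $(E,a)$, so we may treat each $(E,a)$ separately. The pairs with Gram matrix $G(x)$ form the two orbits $E^1x$ and $E^1\bar x$. The tensors $x\otimes x$ and $\bar x\otimes\bar x$ are independent. Hence $\sum_\xi I\phi_\xi(x)=0$ for every $\mathbb Q$-basis $x$ of $E$.

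Choose a finite set $\Sigma$ of primes outside which all data are unramified and each $\phi_\xi$ has local factor $1_{\mathcal O_p^2}$. Enlarge it so that the characters $\xi_\Sigma$ are distinct. If $p\notin\Sigma$ and $x_1\mathcal O_p+x_2\mathcal O_p=\mathcal O_p$, the local factor of $I\phi_\xi(x)$ at $p$ is $1$.

The bases $x$ with this property for all $p\notin\Sigma$ are dense in $\prod_{p\in\Sigma}E_p^2$. Indeed, by strong approximation we can choose $x_1\ne0$ integral outside $\Sigma$, and then $x_2$ integral and prime to $x_1$ outside $\Sigma$.

So the functions $I_\Sigma\phi_\xi$ sum to zero on $\prod_{p\in\Sigma}\Omega_p$. They transform by distinct characters of $\prod_{p\in\Sigma}E_p^1$, so each of them vanishes. ∎

*Proof of the formula for $h^{2,0}$.* Fix $E\subset k$, and let $r$ be the number of ramified primes. For $p^n\,\|\,N$ with $n\ge 1$, define a finite $C_p$-set
$$\mathcal X_p=\begin{cases}\text{primitive vectors in }(\mathbb Z/p^n)^4&p\text{ split},\\(\mathcal O/p^n)^2\sqcup(\mathcal O/p^{n-1})^2&p\text{ inert},\\(\mathcal O_p/\mathfrak m_p)^2&p\text{ ramified}.\end{cases}$$
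Put $\mathcal X=\prod_{p|N}\mathcal X_p$ and $C=\prod_pC_p$.

The classes $a$ correspond to the families of local classes with $\prod_p\chi_{E,p}(a_p)=1$. The classes at the inert primes can be chosen freely, and each choice has $2^{r-1}$ completions at the ramified primes. By Lemma 4.1, the local dimension at a ramified prime does not depend on $a_p$. Therefore
$$\dim\mathcal M_\xi=2^{r-1}\dim\mathrm{Hom}_C(\xi,\mathbb C[\mathcal X]).\tag{4.2}$$

By Hilbert's Theorem 90, $\mathbb A^1_E/E^1C$ is the class group modulo the classes of ambiguous ideals. By genus theory it has order $h_E/2^{r-1}$. So each character of $C$ that equals $u\mapsto u^2$ on $C\cap E^1=\mathcal O^\times$ extends to exactly $h_E/2^{r-1}$ characters $\xi$. Summing (4.2) gives
$$\sum_\xi\dim\mathcal M_\xi=\frac{h_E}{|\mathcal O^\times|}\sum_{u\in\mathcal O^\times}u^2\,|\mathcal X^u| .$$

A unit $u$ has $\mathrm{Nm}((u-1)\mathcal O+\mathfrak b)^2$ fixed points on $(\mathcal O/\mathfrak b)^2$. At an unramified $p$, the number $|\mathcal X_p^u|$ is this count for $\mathfrak b=p^n$ minus $\chi_E(p)$ times the count for $\mathfrak b=p^{n-1}$. Expanding the product over $p\mid N$ gives the formula in Theorem 2. ∎

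## 5. The Galois action

We first check the assertions about $\eta$ made in §1.2. The standard description of norms of unit groups [Se, Ch. V] gives $\mathrm{Nm}\,U=U_N$. With Hasse's norm theorem, it follows that $E^\times\mathbb A_E^1U$ is the kernel of the Artin map $\mathbb A_{E,f}^\times\to\mathrm{Gal}(k/E)$.

The rule $zht\mapsto z^2\xi(h)$ is well defined on this kernel. Indeed, $zht=1$ forces $\mathrm{Nm}\,z=\mathrm{Nm}\,t=1$. So the characters $\eta\mid\xi$ exist, and they are the twists of any one of them by the characters of $\mathrm{Gal}(k/E)$. The Hecke character $\Psi_\xi=\eta\circ\mathrm{Nm}_{k/E}$ therefore depends only on $\xi$, and
$$L(s,\Psi_\xi)=\prod_{\eta|\xi}L(s,\eta).$$

Let $p\equiv1\bmod N$ be a prime different from $\ell$. Write $p\mathcal O=\mathfrak p\bar{\mathfrak p}$ and $\alpha=\eta(\mathfrak p)$. Then $\eta(\bar{\mathfrak p})=p^2/\alpha=\bar\alpha$. The Hecke correspondences at $p$ preserve $Y_N$, are defined over $k$, and commute with $\mathrm{Sp}_4(\mathbb Z/N)$.

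**(F)** (Soudry [So]; see also [OY, §4]) The similitude theta lift of $\eta$ extends $\theta_{\phi,\xi}$ to the elements of $\mathrm{GSp}_4(\mathbb A)$ whose similitude factor is a norm from $E$. For $z\in\widehat{\mathcal O}^\times$, the element $\mathrm{diag}(1,1,\mathrm{Nm}\,z,\mathrm{Nm}\,z)$ acts by $\phi\mapsto\eta(z)^{-1}\phi(z^{-1}\cdot)$. In the cohomological normalization, the spinor Hecke polynomial at $p$ of an unramified lift has roots $\alpha,\bar\alpha,p\alpha,p\bar\alpha$.

**(G)** (Faltings–Chai [FC, Chs. IV, VII]) The variety $W_N$ has good reduction at $p$. The geometric Frobenius at a prime above $p$ is annihilated on $H^2_{\rm et}(Y_{N,\bar k})$ by the spinor Hecke polynomial.

*Proof of Theorem 1(c).* By (A) and Lemma 3.1, the Humbert classes span a subrepresentation $\mathbb Q_\ell(-1)^{\rho(\Gamma)}$ of $H^2(Y_\Gamma)$. It contributes $\zeta_k(s-1)^{\rho(\Gamma)}$.

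Fix an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$ and a $k$-rational ample class on $W_N$. Let $\mathcal T\subset H^2(W_N)$ be the orthogonal complement of the divisor classes for the resulting Lefschetz pairing. It is Galois-stable. Humbert surfaces and boundary divisors span $H^{1,1}(W_N)$, so $\mathcal T=H^{2,0}\oplus H^{0,2}$. Thus $\mathcal T$ maps isomorphically onto a complement of the Humbert classes in $H^2(Y_N)$, and
$$\mathcal T^\Gamma=\bigoplus_{\Xi_N}\big(\mathcal M_\xi^\Gamma\oplus\overline{\mathcal M_\xi^\Gamma}\big).$$

In the models of Lemma 4.1, an element $z\in U$ acts trivially on $\mathcal M_\xi$. Since $\mathrm{Nm}\,U=U_N$, the extensions in (F) are $\widetilde K(N)$-invariant. So the Hecke polynomial on $\mathcal M_\xi$ has roots $\alpha,\bar\alpha,p\alpha,p\bar\alpha$. It has real coefficients, so it is also the Hecke polynomial on $\overline{\mathcal M_\xi}$.

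A joint eigenspace in $\mathcal T^\Gamma$ of the Hecke operators at $p$ is therefore a sum of spaces $\mathcal M_\xi^\Gamma\oplus\overline{\mathcal M_\xi^\Gamma}$. It is Galois-stable. By Deligne's theorem the Frobenius eigenvalues on it have absolute value $p$. By (G) they lie in $\{\alpha,\bar\alpha\}$.

The Lefschetz pairing is nondegenerate on this eigenspace by the Hodge–Riemann relations, and Frobenius multiplies it by $p^2$. So $\alpha$ and $\bar\alpha=p^2/\alpha$ occur equally often.

The primes of $k$ above such $p$ have density one. By Chebotarev's theorem, the semisimplification of $\mathcal T^\Gamma$ is
$$\bigoplus_{\Xi_N}(\Psi_\xi\oplus\overline\Psi_\xi)^{\dim\mathcal M_\xi^\Gamma}.$$
Finally, $\overline\Psi_\xi$ is the transport of $\Psi_\xi$ by complex conjugation of $k$, so the two have the same $L$-function. ∎

## 6. The remaining Hodge numbers

The boundary $B=W_N\setminus Y_N$ has $c_N$ components, one for each primitive vector of $(\mathbb Z/N)^4$ up to sign. By (A), the Gysin sequence gives $H^1(W_N)=0$ and an exact sequence
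$$0\to\mathbb Q(-1)^{c_N}\to H^2(W_N)\to H^2(Y_N)\to0 .$$
Hence $h^{1,1}=\rho_N+c_N$.

Let $\mathcal L$ be the Hodge line bundle. Yamazaki's Riemann–Roch computation [Ya] is
$$\chi\big(\mathcal L^\kappa(-B)\big)=\gamma_N\left(\frac{N^3(2\kappa-2)(2\kappa-3)(2\kappa-4)}{2^{10}\,3^3\,5}-\frac{N(2\kappa-3)}{576}+\frac1{96}\right).$$
For $\kappa\ge4$ this is his formula for $\dim S_\kappa(\Gamma(N))$. Both sides are polynomials in $\kappa$, so the identity also holds for $\kappa=3$. In that case $\mathcal L^3(-B)=\Omega^3$, and we obtain
$$h^{3,0}-h^{2,0}-1=\gamma_N\frac{N^3-30N+60}{5760}.$$

By Harder's formula [Ha], $Y_N$ has Euler number
$$\zeta(-1)\zeta(-3)\,|\mathrm{Sp}_4(\mathbb Z/N)|=-N^3\gamma_N/1440.$$
The boundary is stratified by families of elliptic curves, copies of $\mathbb C^\times$, and triple points. Only the triple points contribute to the Euler number.

The maximal cones of Igusa's fan form one $\mathrm{GL}_2(\mathbb Z)$-orbit, with stabilizers of order 12. So $\mathrm{Sp}_4(\mathbb Z/N)$ permutes the triple points transitively with stabilizers of order $12N^3$, and there are $\gamma_N/12$ of them. Therefore
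$$2+2(h^{1,1}+2h^{2,0})-2(h^{3,0}+h^{2,1})=\gamma_N\frac{120-N^3}{1440}.$$
Solving for $h^{2,1}$ completes the proof of Theorem 2. ∎

## 7. Boundary values

*Proof of Theorem 3.* The divisor $B$ has strict normal crossings. So there is an exact residue sequence
$$0\to\Omega^3_{W_N}\to\sum_i\Omega^3_{W_N}(B_i)\xrightarrow{\ \mathrm{Res}\ }\bigoplus_i\Omega^2_{B_i}\to0 .$$
The global sections of the middle sheaf are the logarithmic 3-forms with holomorphic residues. These are the elements of $M_3^{\rm Kl}(\Gamma(N))$. Their image is the kernel of the Gysin map $\mathcal B\to H^1(W_N,\Omega^3)$.

By Serre duality, the Gysin map is the transpose of the restriction $H^2(W_N,\mathcal O_{W_N})\to\bigoplus_iH^2(B_i,\mathcal O_{B_i})$. So $(f_i)\in\mathcal B$ is a residue if and only if
$$\sum_i\int_{B_i}f_i\wedge\bar\vartheta=0\qquad\text{for all }\vartheta\in H^{2,0}(W_N).$$
This proves the theorem for $\Gamma(N)$. Taking $\Gamma$-invariants gives the general case. ∎

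**A correction to [OY].** The same proof works on any strict normal crossing compactification. It shows that a nonzero total residue is never a total restriction. So the coincidence of boundary values in [OY, Theorem 1.2(iii)(b)] must be understood on each of the two boundary K3 surfaces separately. With the canonical maps, it cannot hold on both at once.

**The closing question of [OY].** The authors ask whether the Eisenstein part of $M_{(3,1)}(\Gamma)$ is isomorphic to the space of weight 3 Klingen Eisenstein series with CM boundary values. The answer is no in general.

Take $\Gamma=\Gamma(4)$. The space $\mathcal B$ has $c_4=120$ summands, each spanned by the CM form $g(\tau/4)$. By Theorem 2, $\dim M_{(3,1)}(\Gamma(4))=6$. By Theorem 3, the weight 3 space in question has dimension at least $114$.
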